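\documentclass[pre,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Fragile-to-strong transition in an exactly solvable nonadditive stochastic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several glass-forming liquids are super-Arrhenius at moderate supercooling and become Arrhenius closer to the glass transition. The nonadditive stochastic model has described this change only by interpolating between two sets of parameters. Here we derive it with all parameters held fixed. We construct a reversible lattice gas with the transport coefficients of that model and calculate its viscosity, defined as the inverse mobility, exactly. The discreteness of the particles removes the divergence at the threshold temperature, and the activation energy passes through a maximum before falling to a constant. The construction applies to a broad class of fragile laws, including the Vogel--Fulcher--Tammann, Avramov--Milchev and MYEGA equations. For large particle numbers we obtain the transition temperature, the peak activation energy, a crossover function that depends on a single exponent, and a low-temperature law common to the whole class. The transition requires neither memory in the response nor a growing static correlation length.
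\end{abstract}
\maketitle

\section{Introduction}

The temperature dependence of the viscosity is the usual basis for classifying glass-forming liquids. The activation energy of a strong liquid is nearly constant, while that of a fragile liquid grows on cooling \cite{Angell}. Water and several metallic and chalcogenide melts fit neither class, because their activation energy first grows and then drops \cite{Ito,Zhang,Lucas}. A theory of this fragile-to-strong transition should explain why the fragile law fails, where it fails, and what replaces it.

Rosa \emph{et al.} introduced a nonadditive stochastic model (NSM), based on a nonlinear Fokker--Planck equation, whose viscosity diverges with an exponent $\gamma$ at a threshold temperature $T_t$ \cite{Rosa19}. In Ref.~\cite{Rosa20} they reproduced the transition by letting the parameters vary according to a two-state model \cite{Shi}. They attributed it to a change in the range of correlations, and noted that the NSM had no microscopic counterpart. Later work tested the fragile law on twenty-five materials \cite{Rosa24a}, but the two-state interpolation remained the description of the transition \cite{Rosa24b}.

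Outside the NSM, crossovers have been obtained in particular kinetically constrained chains \cite{Buhot} and in lattice simulations \cite{Ong}. Fluctuations are known to round the mode-coupling singularity \cite{Rizzo}, and discreteness is known to alter continuum equations where the concentration is small \cite{Brunet}. The mechanism closest to ours is the depletion of low-energy states in the energy landscape \cite{Saks,Parmar}. In its trap-model form, the activation energy is a constant minus the mean inherent-structure energy \cite{Parmar}. Its derivative with respect to $1/k_BT$ is then a variance, so it can saturate but cannot drop.

In this paper, we construct a microscopic counterpart of the NSM in which the concentration changes in steps of $1/N$. The number $N$ is the only new parameter. We obtain the viscosity exactly for every $N$ and every temperature, in any dimension. We do the same for every super-Arrhenius law that satisfies a mild regularity condition, and then analyze the result for large $N$.

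We find that each of these laws ends in a fragile-to-strong transition. The fragile law holds down to a temperature fixed by a Ginzburg criterion, Eq.~(\ref{Tx}). Around that temperature the viscosity follows a scaling function that depends only on $\gamma$, Eq.~(\ref{window}). Below it the viscosity is a squared hyperbolic sine, whatever the fragile law was, Eq.~(\ref{strong}). The height of the activation-energy peak is given by Eq.~(\ref{peak}). To our knowledge, these laws are new.

\section{Viscosity of the discrete model}

In suitable units, the concentration $\rho$ of the NSM in a potential $\phi$ obeys \cite{Rosa19}
\begin{equation}
\partial_t\rho=\nabla\cdot[\rho\,\mu(\rho)\nabla\phi]+\tfrac12k_BT\,\nabla^2\rho^2 ,
\label{FP}
\end{equation}
with mobility $\mu(\rho)=\rho^{m-1}$. The viscosity is defined as $\eta_\infty/\mu$, evaluated at the stationary concentration of the level $\phi=E$. For $1<m<2$ this gives
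\begin{equation}
\eta_0(T)=\eta_\infty(1-T_t/T)^{-\gamma},\qquad \gamma=\frac{m-1}{2-m},\qquad k_BT_t=(2-m)E .
\label{NSM}
\end{equation}

We treat Eq.~(\ref{NSM}) together with other fragile laws $\eta_0(T)$. For any fixed $E>0$, write
\begin{equation}
x=E/k_BT,\qquad f(x)=\eta_\infty/\eta_0,\qquad K=-f'/f ,
\end{equation}
so that $EK$ is the activation energy. We assume that $f$ is positive, continuous and nonincreasing on $(-\infty,x_t)$ and tends to zero at $x_t\in(0,\infty]$. Any such continuation to the unphysical range $x<0$ will do. On $(0,x_t)$ we assume that $K$ is positive, continuously differentiable, nondecreasing and unbounded, and that
\begin{equation}
\lim_{x\to x_t}\,(1/K)'=-1/\gamma,\qquad 0<\gamma\le\infty .
\label{vM}
\end{equation}
The reciprocal activation energy is the transitivity of Ref.~\cite{Aquilanti}, and Eq.~(\ref{vM}) is the von Mises condition of extreme-value theory \cite{deHaan}. We set $a=1/(\gamma+1)$.

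Equation (\ref{NSM}) satisfies these assumptions with $f=(1-ax)^\gamma$ and $a=2-m$. The Vogel--Fulcher--Tammann (VFT), Avramov--Milchev (AM) and Mauro--Yue--Ellison--Gupta--Allan (MYEGA) laws \cite{Mauro} have $-\ln f$ proportional to $x/(x_t-x)$, to $x^\alpha$ with $\alpha>1$, and to $xe^{\alpha x}$ with $\alpha>0$, respectively. All three satisfy the assumptions with $\gamma=\infty$.

Define
\begin{equation}
\rho_S(x)=\int_x^{x_t}f(x')\,dx' ,
\end{equation}
and let $X(u)$, $u>0$, be its inverse function, which decreases from $x_t$ to $-\infty$. With $\mu(\rho)=f(X(\rho))$, the profile $\rho_S(\phi/k_BT)$ carries no current in Eq.~(\ref{FP}), and the viscosity is $\eta_0$. The function $X$ is the derivative of the generalized entropy associated with Eq.~(\ref{FP}) \cite{Schwammle}. For the NSM, $X=-\Lambda_a$, where
\begin{equation}
\Lambda_a(u)=(u^a-1)/a,\qquad \Lambda_0(u)=\ln u ,
\end{equation}
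is the Tsallis logarithm.

We now make the particles discrete. Take a finite periodic cubic lattice of any dimension, with unit spacing and side at least three. Cell $i$ holds $k_i=0,1,2,\dots$ particles at the level $E$, corresponding to the concentration $k_i/N$. Adding the $j$th particle to a cell changes its entropy by $k_BX(j/N)$. As in Eq.~(\ref{NSM}), the population of the level is set by equilibrium with the material at $\phi=0$. The cells are then independent, with distribution
\begin{equation}
P(k)\propto w(k)e^{-xk},\qquad w(k)=\exp\sum_{j=1}^kX(j/N).
\label{P}
\end{equation}
Because $X$ decreases to $-\infty$, $\ln P$ is concave and all moments are finite at every temperature, including $T\le T_t$.

A particle jumps from a cell with $k$ particles to a neighbor with $l$ particles at the rate $k_BT\,c(k,l)$. We require detailed balance and the lattice form of the diffusion term in Eq.~(\ref{FP}), with $\rho^2$ represented by the number of pairs:
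\begin{equation}
c(k,l)-c(l,k)=h(k)-h(l),\qquad h(k)=\frac{k(k-1)}{2N}.
\label{grad}
\end{equation}
This is the gradient condition \cite{Spohn}, applied to rates of misanthrope type \cite{Cocozza}. It has been used to build other solvable lattice gases \cite{Gabrielli,Capanna}, including models of the porous-medium equation \cite{GLT}.

The two requirements determine the rates. At fixed $n=k+l$, put $J_k=c(k,l)w(k)w(l)$ and $t_k=[h(k)-h(l)]w(k)w(l)$, with $J_0=J_{n+1}=0$. Detailed balance reads $J_k=J_{n+1-k}$, and Eq.~(\ref{grad}) reads $J_k-J_{n-k}=t_k$. Hence $J_k-J_{k+1}=t_k$ and $J_k=\sum_{p=k}^nt_p$, that is,
\begin{equation}
c(k,l)=\sum_{j=0}^{l}[h(k+j)-h(l-j)]\,\frac{w(k+j)w(l-j)}{w(k)w(l)} .
\label{rates}
\end{equation}
Conversely, since $t_{n-p}=-t_p$, this expression satisfies both requirements and vanishes for $k=0$. It is nonnegative term by term for $k\ge l$, and for $k<l$ by $J_k=J_{n+1-k}$. It is also at most $(n+1)h(n)$, by the concavity of $\ln w$ for $k\ge l$ and then by Eq.~(\ref{grad}) for $k<l$. Neither $w$ nor $c$ depends on temperature.

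To obtain the mobility, start in equilibrium and switch on a force $F$ along a lattice direction $e$. It multiplies the rates along $\pm e$ by $\exp(\pm F/2k_BT)$. Summing Eq.~(\ref{grad}) around the lattice gives $\sum_ic(k_i,k_{i+e})=\sum_ic(k_{i+e},k_i)$. In every configuration, the total current is therefore
\begin{equation}
I=2k_BT\sinh(F/2k_BT)\sum_ic(k_i,k_{i+e}).
\label{current}
\end{equation}
The dynamics conserves the particle number and splits into finite irreducible classes that do not depend on $F$. Within each class, the distribution at any time, and also the stationary distribution, is continuous in $F$. The bound on $c$ allows the limit $F\to0$ to be taken inside the sum over classes. Thus the linear response is instantaneous, and the mobility per particle is the equilibrium ratio $f_N=\langle c\rangle/\langle k\rangle$.

When Eq.~(\ref{rates}) is averaged, each pair $(k',l')=(k+j,l-j)$ occurs $k'+1$ times. Hence $\langle c\rangle=\langle(k'+1)[h(k')-h(l')]\rangle=\mathrm{Cov}(k,h)$, and the exact viscosity is
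\begin{equation}
\eta_N=\frac{\eta_\infty}{f_N}=\eta_\infty\,\frac{2N\langle k\rangle}{\mathrm{Cov}\big(k,\,k(k-1)\big)} .
\label{exact}
\end{equation}
As a check, the Arrhenius input $f=e^{-x}$ makes $P$ a Poisson distribution, and Eq.~(\ref{exact}) returns $f_N=e^{-x}$ for every $N$.

We need two other forms of this result. In terms of the cumulants $\kappa_j$ of $P$, which obey $\kappa_j'=-\kappa_{j+1}$,
\begin{equation}
Nf_N=\kappa_2+\frac{\kappa_3-\kappa_2}{2\kappa_1},\qquad
-Nf_N'=\kappa_3+\frac{\kappa_4-\kappa_3}{2\kappa_1}-\frac{(\kappa_3-\kappa_2)\kappa_2}{2\kappa_1^2}.
\label{cum}
\end{equation}
Alternatively, introduce the sums of nonnegative terms
\begin{equation}
Z_p=\sum_kk^pw(k)e^{-xk},\qquad
A_p=\sum_{k,l}(k+l)^p(k-l)^2(k+l-1)\,w(k)w(l)e^{-x(k+l)} .
\end{equation}
Writing the covariance with two independent cells gives the mobility and the activation energy $EK_N=-Ef_N'/f_N$ as
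\begin{equation}
f_N=\frac{A_0}{4NZ_0Z_1},\qquad K_N=\frac{A_1}{A_0}-\frac{Z_1}{Z_0}-\frac{Z_2}{Z_1}.
\label{sums}
\end{equation}

With $r_j=e^{X(j/N)}$, the first two orders of these sums in $e^{-x}$ yield
\begin{equation}
K_N=1+\tfrac12(9r_3-4r_2-r_1)e^{-x}+O(e^{-2x}).
\label{lowT}
\end{equation}
The liquid is therefore strong as $T\to0$, with activation energy $E$, for every $N$. For the NSM, $jr_j=N\exp[\ln u-\Lambda_a(u)]$ with $u=j/N$, which increases strictly for $u\le1$. If $N\ge3$, then $3r_3>2r_2>r_1$ and the coefficient in Eq.~(\ref{lowT}) is positive. So for every $1<m<2$ and every $N\ge3$, the activation energy eventually \emph{decreases} on cooling.

\section{Fragility}

We next determine where the fragile law survives. From now on, $N\to\infty$ along any sequence of temperatures with $x\ge x_0$, where $x_0\in(0,x_t)$ is fixed and arbitrary. The symbol $\simeq$ means that the ratio of the two sides tends to one, and $C$ denotes constants independent of $N$.

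The natural scale of $x$ is $L=\rho_S/f$, which obeys $L'=KL-1$. Since $K$ is nondecreasing, $\rho_S\le f/K$. L'H\^opital's rule, applied to $\rho_S/(f/K)$ with Eq.~(\ref{vM}), then gives
\begin{equation}
0<KL\le1,\qquad \lim_{x\to x_t}KL=1-a .
\label{KL}
\end{equation}
Thus $L$ is nonincreasing and tends to zero, and $KL$ is bounded away from zero on $[x_0,x_t)$.

Let $q(u)$ be the value of $KL$ at $X(u)$. From $X'=-1/f$ we have $d\ln|X'|/d\ln u=-q$. Two integrations give, for $y\rho_S(x)<\rho_S(0)$,
\begin{equation}
x-X\big(y\rho_S(x)\big)=L(x)\int_1^y\exp\Big[-\int_1^tq\big(t'\rho_S(x)\big)\frac{dt'}{t'}\Big]dt .
\label{X}
\end{equation}

The Ginzburg number $G=N\rho_SL$ will turn out to be the inverse relative variance of the occupation in the fragile regime. It decreases strictly to zero, so for large $N$ there is a unique $x_\times=E/k_BT_\times$ with
\begin{equation}
G(x_\times)=1,\qquad\text{that is,}\qquad \eta_0(T_\times)=\eta_\infty NL_\times^2\simeq\eta_\infty\frac{N(1-a)^2}{K(x_\times)^2},
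\label{Tx}
\end{equation}
where $L_\times=L(x_\times)$. As $N\to\infty$, $x_\times\to x_t$ and $L_\times\to0$. We measure the distance from this point by
\begin{equation}
s=(x_\times-x)/L_\times .
\end{equation}
Since $-(\ln G)'=(2-KL)/L\ge1/L$ and $|L'|\le1$, we have $G\ge1+s$ for $s\ge0$.

We shall use one elementary fact twice. Consider distributions of a variable $v$ on lattices in $\mathbb R$ or $[0,\infty)$ whose spacing tends to zero. Suppose that their logarithms are concave and converge, up to additive constants and locally uniformly in the interior, to the logarithm of a probability density. A concave function lies below each secant outside the two points that define it. The probability per unit length is therefore at most $Ce^{-|v|/C}$, and all moments converge by dominated convergence.

Let $s\to+\infty$, which includes every fixed $x<x_t$. Put
\begin{equation}
\bar k=N\rho_S,\qquad \sigma^2=Nf=\bar k/L,\qquad \epsilon=\sigma/\bar k=G^{-1/2},\qquad v=(k-\bar k)/\sigma .
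\end{equation}
Both $\epsilon$ and $1/\sigma=\epsilon L$ tend to zero. By Eq.~(\ref{P}), $P(k)/P(k-1)=e^{-d_k}$ with $d_k=x-X(k/N)$, which is Eq.~(\ref{X}) at $y=1+\epsilon v$.

Fix $\epsilon_0\in(0,1/2)$ with $(1+\epsilon_0)\rho_S(x_0)<\rho_S(0)$. For $u\le(1+\epsilon_0)\rho_S(x_0)$, the function $q$ is bounded and uniformly continuous in $\ln u$, by Eq.~(\ref{KL}). Expanding Eq.~(\ref{X}) for $|\epsilon v|\le\epsilon_0$ gives
\begin{equation}
\sigma d_k=v-\tfrac12\epsilon KL\,v^2+\epsilon R_N(v),
\label{d}
\end{equation}
where $|R_N|\le C(1+|v|^3)$ and $R_N\to0$ locally uniformly. Summing over $k$ shows that $\ln P$ converges to $-v^2/2$ up to a constant. The moments of $v$ thus converge to the Gaussian ones, and
\begin{equation}
\kappa_1=\bar k+o(\sigma),\qquad \kappa_2\simeq\sigma^2,\qquad \kappa_4=o(\sigma^4).
\label{gauss}
\end{equation}

The activation energy also requires the small skewness of $P$, which we find by a summation by parts of Stein type. Let $Q(k)=[P(k)+P(k-1)]/2$, with $P(-1)=0$. This is the distribution of the occupation plus an independent fair coin with values 0 and 1. Under $Q$, the variable $W=(k-\kappa_1-\frac12)/\sigma$ has mean zero and third moment $\kappa_3/\sigma^3$. It differs from $v$ by a constant that tends to zero.

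Set $\tau_k=2\tanh(d_k/2)$ for $k\ge1$ and $\tau_0=-2$, so that $Q(k)\tau_k=P(k-1)-P(k)$. For any polynomial $\psi$,
\begin{equation}
\langle\tau\psi\rangle_Q=\langle\psi(k+1)-\psi(k)\rangle_P .
\end{equation}
The right side vanishes for $\psi=1$ and for $\psi=W^2$. Hence $\mathrm{Cov}_Q(\sigma\tau,W^2)=0$ exactly.

For $|\epsilon v|\le\epsilon_0$ we have $\sigma|\tau_k-d_k|\le\sigma|d_k|^3/12\le C\epsilon^2|v|^3$, so $\sigma\tau_k$ also has an expansion of the form (\ref{d}). The region $|\epsilon v|>\epsilon_0$ contributes only terms exponentially small in $1/\epsilon$. For polynomials in $v$ this follows from the tail bound. For $\sigma\tau$, note that $P$ is monotonic on each side of $\bar k$, so the sum of $\sigma|P(k-1)-P(k)|$ over a unit interval of $v$ telescopes to at most $Ce^{-|v|/C}$. Since $\mathrm{Cov}_Q(v^2,W^2)\to2$, we obtain
\begin{equation}
0=\kappa_3/\sigma^3-\epsilon KL+o(\epsilon),\qquad\text{so}\qquad\kappa_3\simeq\sigma^2K .
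\label{k3}
\end{equation}

Now insert Eqs.~(\ref{gauss}) and (\ref{k3}) into Eq.~(\ref{cum}), using $\bar k=G/L$ and $\sigma^4/\bar k=\sigma^2/L$. The correction to $\kappa_2$ in the first formula is $O(\sigma^2/G)$. The corrections to $\kappa_3$ in the second are $o(\sigma^2/L)=o(\sigma^2K)$. Therefore
\begin{equation}
\eta_N\simeq\eta_0,\qquad K_N\simeq K\qquad(s\to+\infty).
\label{fragile}
\end{equation}
The diffusivity of a gradient model is $k_BT\,d\langle h\rangle/d\langle k\rangle$ \cite{Spohn}, which here equals $k_BT\kappa_1f_N/\kappa_2\simeq k_BT\rho_S$. The lattice gas thus reproduces the stationary concentration and both transport coefficients of Eq.~(\ref{FP}).

Define the glass transition by $\eta_N(T_g)=10^B\eta_\infty$. The slope of Angell's plot at $T_g$ is the fragility index $M_\eta=x_gK_N(x_g)/\ln10$. If $T_g$ lies in the regime (\ref{fragile}), the NSM gives
\begin{equation}
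M_\eta\simeq\gamma\,(10^{B/\gamma}-1)/\ln10 .
\label{Mfrag}
\end{equation}
This is the relation of Ref.~\cite{Rosa20}, apart from the factor $\ln10$ whose omission is noted in Ref.~\cite{Rosa24b}.

\section{Fragile-to-strong transition}

At $T_\times$ the fluctuations of the occupation become comparable with its mean. Let $s$ tend to a finite value and put $y=L_\times k$. By Eq.~(\ref{Tx}), $k/N=y\rho_S(x_\times)$. Since $q(u)\to1-a$ as $u\to0$, Eq.~(\ref{X}) at $x_\times$ gives
\begin{equation}
\ln\frac{P(k)}{P(k-1)}=L_\times\,[\,s-\Lambda_a(y)+o(1)\,],
\end{equation}
locally uniformly for $y>0$. By the concavity argument of the previous section, the moments of $y$ converge to those of the density
\begin{equation}
p_s(y)\propto\exp\Big[sy-\int_0^y\Lambda_a(t)\,dt\Big],\qquad y>0 .
\label{ps}
\end{equation}
We denote its averages by $\langle\cdot\rangle_s$ and define, with $y$ and $y'$ independent,
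\begin{equation}
\Phi_\gamma(s)=\frac{\langle(y-y')^2(y+y')\rangle_s}{4\langle y\rangle_s},\qquad
\Psi_\gamma(s)=\frac{\langle(y-y')^2(y+y')^2\rangle_s}{\langle(y-y')^2(y+y')\rangle_s}.
\end{equation}
In Eq.~(\ref{sums}), $NL_\times^2f_N\to\Phi_\gamma$ and $L_\times A_1/A_0\to\Psi_\gamma$. Also $L_\times K_N\to\Psi_\gamma-\langle y\rangle_s-\langle y^2\rangle_s/\langle y\rangle_s$, which is the logarithmic derivative of $\Phi_\gamma$. Hence
\begin{equation}
\eta_N\simeq\frac{\eta_0(T_\times)}{\Phi_\gamma(s)},\qquad L_\times K_N\to\frac{\Phi_\gamma'(s)}{\Phi_\gamma(s)}\qquad(s\text{ finite}).
\label{window}
\end{equation}

The crossover function depends on the fragile law only through $\gamma$. In particular, the VFT, AM and MYEGA laws share one crossover, although only the first diverges at a positive temperature. The Tsallis logarithm appears in Eq.~(\ref{ps}) whether or not the original entropy has the Tsallis form. It arises from the same limit that produces the extreme-value distributions \cite{deHaan}, with finite $\gamma$ corresponding to the Weibull class and $\gamma=\infty$ to the Gumbel class.

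To treat lower temperatures, let $x_1=X(1/N)=E/k_BT_1$. At $T_1$ the continuum theory predicts one particle per cell. Put $\Delta=x-x_1$ and $\delta=x_1-x_\times+L_\times$. Integrating $|X'(u)|\le L_\times/u$ from $1/N$ to $\rho_S(x_\times)=1/(NL_\times)$ gives
\begin{equation}
L_\times\le\delta\le L_\times[1+\ln(1/L_\times)]\to0 .
\end{equation}

Write $w(k)e^{-xk}=b_ke^{-\Delta k}$. Since $X(j/N)\le x_1$, we have $0<b_k\le1$. For $j\le1/L_\times$ we also have $X(j/N)\ge x_\times$, so $b_k\ge1-k\delta$ for $k\le1/L_\times$. For larger $k$ this inequality is trivial. Consequently,
\begin{equation}
1-(k+l)\delta\le b_kb_l\le1\qquad\text{for all }k,l\ge0 .
\label{b}
\end{equation}
If every $b_k$ is replaced by one, the sums are geometric. For $\Delta>0$ and $\nu=1/(e^\Delta-1)$ they are
\begin{equation}
\begin{gathered}
Z_0^*=1+\nu,\qquad Z_1^*=\nu(1+\nu),\qquad Z_2^*=(1+2\nu)Z_1^*,\\
A_0^*=8\nu^2(1+\nu)^3,\qquad A_1^*=(2+5\nu)A_0^* .
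\end{gathered}
\end{equation}
Each is a polynomial in $\nu$ of degree at most six with nonnegative coefficients. Inserting an extra factor $k$ in $Z_p^*$, or $k+l$ in $A_p^*$, acts as $\nu(1+\nu)\partial_\nu$, and so multiplies the sum by at most $6(1+\nu)\le6(1+1/\Delta)$. By Eq.~(\ref{b}), each true sum lies between $1-6\delta(1+1/\Delta)$ and $1$ times its geometric value.

For $\Delta/\delta\to\infty$, Eq.~(\ref{sums}) thus gives $f_N\simeq2\nu(1+\nu)/N$. The three terms of $K_N$ are each $O(1+\nu)$, and their geometric values combine to $1+2\nu$. Therefore
\begin{equation}
\eta_N\simeq2N\eta_\infty\sinh^2\!\Big[\frac{E}{2k_B}\Big(\frac1T-\frac1{T_1}\Big)\Big],\qquad
K_N\simeq\coth\!\Big[\frac{E}{2k_B}\Big(\frac1T-\frac1{T_1}\Big)\Big]
\label{strong}
\end{equation}
in this regime, uniformly down to $T=0$. The fragile law enters only through $T_1$. Eliminating the temperature gives $K_N^2\simeq1+2N\eta_\infty/\eta_N$. On the strong side, the squared activation energy is thus linear in the inverse viscosity, which can be tested without choosing a fragile law.

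We can now find the height of the peak. We first need the behavior of the scaling functions at both ends. As $s\to-\infty$, the variable $|s|y$ becomes exponentially distributed, with convergence of all moments. This follows by dominated convergence, because $\int_0^y\Lambda_a$ is bounded below and tends to zero as $y\to0$. Hence $|s|\Psi_\gamma\to5$ and $|s|\Phi_\gamma'/\Phi_\gamma\to2$.

For the other end, Eq.~(\ref{KL}) and $L'\to-a$ give $L_\times K\to(1-a)/(1+as)$ at fixed $s\ge0$. Given any sequence $s_j\to\infty$, choose $N_j$ so large that this limit and Eq.~(\ref{window}) both hold at $s_j$ with errors $o(1/s_j)$. Equation (\ref{fragile}) then shows that $(1+as)\Phi_\gamma'/\Phi_\gamma\to1-a$ as $s\to\infty$. It follows that $\mathcal C_\gamma=\sup_s\Phi_\gamma'/\Phi_\gamma$ is positive and finite.

Now take any sequence of temperatures, and pass to a subsequence on which $s$ converges in $[-\infty,\infty]$. If the limit is finite, Eq.~(\ref{window}) gives $\lim L_\times K_N\le\mathcal C_\gamma$. If it is $+\infty$, Eq.~(\ref{fragile}) and the monotonicity of $K$ give $\limsup L_\times K_N\le(1-a)/(1+as_0)$ for every $s_0>0$. As $s_0\to\infty$, this bound tends to $\lim_{s\to\infty}\Phi_\gamma'/\Phi_\gamma\le\mathcal C_\gamma$.

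If the limit is $-\infty$, we use $K_N\le A_1/A_0$. This ratio decreases with $x$, because its derivative is minus a variance. Thus $\limsup L_\times K_N\le\Psi_\gamma(s_0)$ for every $s_0$, and this bound tends to zero as $s_0\to-\infty$. Equation (\ref{window}) supplies the matching lower bound on the supremum, so
\begin{equation}
\sup_{x\ge x_0}K_N\simeq\frac{\mathcal C_\gamma}{L_\times}\simeq\frac{\mathcal C_\gamma}{1-a}\,K(x_\times)\to\infty .
\label{peak}
\end{equation}
The activation energy follows the fragile law, reaches a peak that is a universal multiple of the fragile value at $T_\times$, and falls back to $E$. This establishes the transition for every law in the class.

For finite $\gamma$, $L'\to-a<0$ implies $x_t-x_\times\simeq L_\times/a$. Then $\delta=O(L_\times)$, and Eq.~(\ref{strong}) holds whenever $s\to-\infty$, with $T_t=E/k_Bx_t$ in place of $T_1$. The three regimes therefore cover all $x\ge x_0$. For the NSM, put $\theta=1-T_t/T$. Then $L=\theta$, $G=N\theta^{\gamma+2}$ and $s=(\gamma+1)(N^{1/(\gamma+2)}\theta-1)$, and
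\begin{equation}
\frac{\eta_N}{\eta_\infty}\simeq
\begin{cases}
\theta^{-\gamma}, & s\to+\infty,\\[2pt]
N^{\gamma/(\gamma+2)}/\Phi_\gamma(s), & s\text{ finite},\\[2pt]
2N\sinh^2[(\gamma+1)\theta/2], & s\to-\infty .
\end{cases}
\label{all}
\end{equation}
The divergence at $T_t$ has become an activation-energy peak of height $\mathcal C_\gamma EN^{1/(\gamma+2)}$, with a relative width in temperature of order $N^{-1/(\gamma+2)}$. A single pair $(\gamma,E)$ describes both sides.

Equation (\ref{all}) also shows that the fragility relation (\ref{Mfrag}) belongs to the range $10^B\ll N^{\gamma/(\gamma+2)}$. For $10^B\gg N^{\gamma/(\gamma+2)}$, the transition precedes vitrification and the last line gives
\begin{equation}
M_\eta\simeq\frac{\gamma+1+2\,\mathrm{arsinh}\,\zeta}{\ln10}\,\sqrt{1+\zeta^{-2}},\qquad \zeta^2=\frac{10^B}{2N}.
\end{equation}
These explicit formulas use the NSM relation $E=(\gamma+1)k_BT_t$. Equations (\ref{Tx}), (\ref{window}), (\ref{strong}) and (\ref{peak}) do not, so $E$ may also be chosen independently of the fragile law.

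The solution lets us examine the interpretation proposed in Ref.~\cite{Rosa20}. The dynamics is Markovian, the linear response is instantaneous, and different cells are independent at equal times at every temperature. Neither memory in the response nor a change in the range of static correlations is needed for the transition. We make no statement about correlations at unequal times.

The pair correlation inside a cell, $g=\langle k(k-1)\rangle/\langle k\rangle^2$, does change. It tends to 1 in the fragile regime, by Eq.~(\ref{gauss}), and to $\langle y^2\rangle_s/\langle y\rangle_s^2$ in the crossover. It tends to 2 in the regime (\ref{strong}), by Eq.~(\ref{b}) applied to $Z_2-Z_1$, whose geometric value is $2\nu^2(1+\nu)$. Photon statistics change in the same way at the laser threshold \cite{Risken}.

Finally, the existence of the transition does not rely on the rates (\ref{rates}). Consider any reversible, number-conserving dynamics on a finite lattice in which temperature enters as above. Its mobility is $\sum_nS_n\Omega_ne^{-nx}/\sum_nn\,\Omega_ne^{-nx}$, provided that the series converge. Here $\Omega_n>0$ is the total weight of the $n$-particle states and $S_n\ge0$ is their mean current per unit force, both independent of $T$. If $n_*$ is the smallest $n$ with $S_n>0$, the activation energy tends to $(n_*-1)E$ as $T\to0$.

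Suppose that this mobility converges pointwise to $f$ as $N\to\infty$. By the mean value theorem, on any fixed interval inside $(0,x_t)$, $K_N$ then takes a value close to the average of $K$ there. These averages grow without bound toward $x_t$. So whenever $n_*$ stays bounded, the activation energy must rise and then fall for all large $N$.

\section{Conclusion}

In summary, we derived the fragile-to-strong transition of the nonadditive stochastic model from a microscopic dynamics, with no second liquid state and no temperature-dependent parameter. The exact viscosity follows the fragile law until the fluctuations in the number of mobile particles per cell become comparable with its mean. It then passes through a crossover that depends only on $\gamma$ and joins a squared hyperbolic sine, which becomes an Arrhenius law. The same results hold for the VFT, AM and MYEGA equations.

These statements concern a model. The fragile law is an input, and the viscosity is an inverse mobility, as in Refs.~\cite{Rosa19,Rosa20}. The connection with Eq.~(\ref{FP}) was established through its stationary state and transport coefficients, without a hydrodynamic limit theorem. Other discretizations may change the crossover function, although the transition persists under the conditions just given. We have not fitted experimental data. The linear relation between the squared activation energy and the inverse viscosity offers a direct test of whether this mechanism operates in real liquids.

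\end{document}
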